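\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\rgen}{r_{\mathrm{gen}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Maximal ranks of $\PP^n\times\PP^m$ embedded in bi-degree $(1,d)$\\ and of matrices of forms}
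\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the leading term, as $d$ grows, of the maximal rank of $\PP^n\times\PP^m$ embedded in bi-degree $(1,d)$, for $m=2$ and for $m\geq4$. The ratio of the maximal rank to the generic rank tends to $(n+3)/(n+2)$ in the first case and to $1$ in the second. Here $\PP^m$ may be replaced by any smooth projective variety of dimension $m$. For $m\geq4$, the factor $\PP^n$ may be replaced by any rational homogeneous variety. For $m=2$, it may be replaced by any sub-cominuscule variety, which covers rectangular, symmetric and skew-symmetric matrices of forms. The limit is then $(\kappa+1)/\kappa$, where $\kappa$ is the dual Coxeter number of the associated simple Lie algebra.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%

Let $X\subset\PP(W)$ be a non-degenerate projective variety. The rank of a vector of $W$ is the least number of points of $X$ whose span contains it. The generic rank $\rgen(X)$ is the first $s$ for which the secant variety $\sigma_s(X)$ fills $\PP(W)$. The maximal rank $\rmax(X)$ is the least number of points that suffices for every vector.

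Generic ranks are accessible through Terracini's Lemma. They are known for Veronese varieties \cite{AH} and for Segre-Veronese varieties whose degrees are all at least $3$ \cite{ABGO}. Let $X^{(n,m)}_{(1,d)}$ be the image of $\PP^n\times\PP^m$ under $\cO(1,d)$. Bernardi, Carlini and Catalisano \cite{BCC} proved that, for $d\geq 3$, at most $n$ of its secant varieties are defective. This gives, up to an error of $n$, the number of $d$-th powers needed to write $n+1$ \emph{generic} forms simultaneously. In this paper we ask how many are needed for $n+1$ \emph{arbitrary} forms.

Much less is known about maximal ranks. Blekherman and Teitler \cite{BT} proved that $\rmax\leq2\rgen$ for every $X$, and binary forms show that the factor $2$ cannot be lowered. For one ternary form, the monomials of \cite{CCG} and the upper bound of De Paris \cite{DP} give $\rmax=d^2/4+O(d)$, whereas $\rgen=d^2/6+O(d)$. Other forms of high rank are found in \cite{BuT}, and upper bounds in any number of variables in \cite{BS} and \cite{Je}. Recently Buczy\'nski and Micha{\l}ek \cite{BM} showed that $\rmax/\rgen\to1$ for three-way tensors whose sides grow in fixed proportions.

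We consider products $X_d=F\times Y$. Here $F\subset\PP(V)$ is a fixed rational homogeneous variety, and $Y$ is a smooth projective variety of dimension $m$, embedded by the multiple $dA$ of a very ample divisor. Put $w=\dim V$ and $f=\dim F$. The main result concerns surfaces $Y$ and the \emph{sub-cominuscule} varieties $F$, which are listed below.

\begin{center}
\begin{tabular}{l|l|c|c|c}
$F$ & $V$ & $\g$ & $\kappa=f+2$ & $w/\kappa$\\ \hline
$\PP^{a-1}\times\PP^{b-1}$ & $a\times b$ matrices & $\mathfrak{sl}_{a+b}$ & $a+b$ & $ab/(a+b)$\\
$\nu_2(\PP^{a-1})$ & symmetric matrices & $\mathfrak{sp}_{2a}$ & $a+1$ & $a/2$\\
$G(2,a)$, $a\geq4$ & skew matrices & $\mathfrak{so}_{2a}$ & $2a-2$ & $a/4$\\
quadric $Q^{a-2}$, $a\geq 3$ & $\CC^a$ & $\mathfrak{so}_{a+2}$ & $a$ & $1$\\
spinor tenfold & $\CC^{16}$ & $\mathfrak e_6$ & $12$ & $4/3$\\
Cayley plane & $\CC^{27}$ & $\mathfrak e_7$ & $18$ & $3/2$
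\end{tabular}
\end{center}

In each line $\kappa$ is the dual Coxeter number of $\g$. We prove (see Theorem \ref{surf}) that for every such $F$ and every smooth projective surface $Y$
$$
\rmax(X_d)=\frac{w}{\kappa}\,h^0(dA)+O(d),\qquad\text{while}\qquad
\rgen(X_d)=\frac{w}{\kappa+1}\,h^0(dA)+O(d).
$$
The leading term of $\rmax$ is attained by explicit tensors of border rank $O(d)$. For $m\geq4$ the gap disappears: we prove (see Theorem \ref{high}) that $\rmax(X_d)/\rgen(X_d)\to1$ for every rational homogeneous $F$. The consequences for $X^{(n,m)}_{(1,d)}$ are stated in Corollary \ref{final}. We determine only leading terms, and for $m=3$ and $f>0$ our bounds do not meet (see Remark \ref{three}).

For the lower bound we turn a decomposition of a tensor into a vector bundle on $Y$ with fibre $\g$, and we apply Bogomolov's inequality. This extends the rank two construction of Serre and Griffiths--Harris \cite{GH}, in the spirit of Reider \cite{Re}. The preliminary step, contraction with the equation of a curve, is the one used for monomials in \cite{CCG}. The upper bounds start from the observation of \cite{BM} that a decomposition of zero whose tangent spaces span $W$ bounds every rank. We give a version of it that can be iterated and passed to limits. The generic rank estimate that we need is due to Taveira Blomenhofer and Casarotti \cite{TC}.

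%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and Notation}\label{prelim}
%%%%%%%%%%%%%%%%%%%%

The ground field is $\CC$. A \emph{homogeneous variety} $F\subset\PP(V)$ is the closed orbit of a connected reductive group acting irreducibly on $V$; a point is allowed. We write $\widehat F$ for its affine cone and $\rk_F$ for the rank with respect to $F$.

Let $L$ be a very ample divisor on a smooth projective variety $Y$. Then $F\times Y$ is embedded in $\PP(V\otimes H^0(L)^*)$. Its cone consists of the tensors $v\otimes\mathrm{ev}_y$, where $v\in\widehat F$ and $\mathrm{ev}_y$ is evaluation at $y$ in a local trivialization. For $L=dA$ this embedded variety is $X_d$. In all asymptotic statements $F$, $Y$, $A$ are fixed and $d\to\infty$.

We say that a linear form is \emph{singular} at a point of a variety if it vanishes on the affine tangent space there. By Terracini's Lemma, $\rgen(X)\leq s$ as soon as no nonzero linear form is singular at $s$ suitably chosen smooth points of $X$.

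The next lemma is essentially contained in \cite{TC}. We include the short proof.

\begin{lemma}\label{window}
Let $X\subset\PP(W)$ be a homogeneous variety and $\ell=\dim X+1$. If $s\ell+s'\geq\dim W+\ell^2$, then no nonzero linear form is singular at $s$ generic points of $X$ and vanishes at $s'$ further generic points.
\end{lemma}

\begin{proof}
Let $T_0,T_1,\dots$ be the affine tangent spaces at generic points $x_0,x_1,\dots$. Put $S_j=T_1+\dots+T_j$ and $a_j=\dim(T_0\cap S_j)$.

Suppose that $0<a_j=a_{j+1}$. Then $T_0\cap S_j=T_0\cap S_{j+1}$, so this subspace does not change when one of $x_1,\dots,x_j$ is replaced by $x_{j+1}$. Hence it depends only on $x_0$. As $x_0$ varies, these subspaces span a nonzero submodule of $W$ contained in $S_j$, and so $S_j=W$. Clearly $S_j=W$ also if $a_j=\ell$.

Let $j_0$ be the first index with $a_{j_0}>0$. By the above, $S_j=W$ for $j\geq j_0+\ell-1$, while $\dim S_j=j\ell$ for $j\leq j_0$. Thus either $S_s=W$ or $\dim S_s\geq s\ell-\ell^2$. Each further generic point enlarges the span until it equals $W$.
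\end{proof}

We now introduce the tool for upper bounds. Let $X\subset\PP(W)$ be smooth and non-degenerate, and fix a norm on $W$.

\begin{defi}
The \emph{cost} of a linear system $\cL\subset W^*$ is the least $r$ with the following property. For every $\varepsilon>0$ there is a continuous map $\Phi$ from the closed unit ball of $\cL^\perp$ to $W$ such that $\Phi(u)$ has rank at most $r$ and $\|\Phi(u)-u\|\leq\varepsilon$ for all $u$.
\end{defi}

By homogeneity, such maps then exist on balls of any radius. The system $W^*$ has cost $0$, and enlarging a system does not increase its cost.

\begin{lemma}\label{cost}
\begin{enumerate}
\item[(a)] Let $\cL$ have cost at most $r$. Let $x_1,\dots,x_s\in\widehat X\setminus\{0\}$ satisfy $\sum_i\varphi(x_i)=0$ for all $\varphi\in\cL$. Then the forms of $\cL$ singular at all the $x_i$ make up a system of cost at most $r+s$.
\item[(b)] A limit, in a Grassmannian of $W^*$, of systems of cost at most $r$ has cost at most $r$.
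\item[(c)] The maximal rank of $X$ is at most the cost of the zero system.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The annihilator of the new system is $B=\cL^\perp+\sum_iT_{x_i}\widehat X$. Write $u\in B$ as $u_0+u_1+\dots+u_s$, with $u_0\in\cL^\perp$ and $u_i\in T_{x_i}\widehat X$ depending linearly on $u$. Choose local parametrizations $\gamma_i(u_i)=x_i+u_i+O(\|u_i\|^2)$ of $\widehat X$. The vector $x=\sum x_i$ lies in $\cL^\perp$, so we may set
$$
\Phi(u)=\Phi_0(u_0-\Lambda x)+\sum_{i=1}^s\Lambda\,\gamma_i(u_i/\Lambda).
$$
Here we first choose $\Lambda$ large. Then we choose a map $\Phi_0$ for $\cL$ that is close to the identity on a ball containing all the vectors $u_0-\Lambda x$. The sum over $i$ equals $\Lambda x+\sum u_i+O(1/\Lambda)$, so $\Phi$ is as close to the identity as we wish.

(b) If $\cL_i\to\cL$, there are linear maps $\cL^\perp\to\cL_i^\perp$ converging to the identity. Compose them with the maps given for $\cL_i$.

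(c) Take $\Phi$ on the ball of radius $2$ in $W$, with $\varepsilon=1$, and let $\|T\|\leq1$. The map $u\mapsto T+u-\Phi(u)$ sends this ball into itself. By Brouwer's theorem it has a fixed point $u$, and then $T=\Phi(u)$.
\end{proof}

One application of (a) to $\cL=W^*$, followed by (c), is the criterion of \cite[Section 2]{BM}.

The following lemma reduces our upper bounds for $Y$ to computations with polynomials. Put $\delta=A^m$, so that $h^0(dA)=\delta d^m/m!+O(d^{m-1})$. Let
$$
\cP_D=V^*\otimes\CC[z_1,\dots,z_m]_{\leq D},
$$
viewed as a linear system on $F\times\Aff^m$.

\begin{lemma}\label{transfer}
There are an integer $d_0\geq0$ and a dense Zariski open set $\Omega\subset\Aff^m$, both independent of $d$, with the following property. For $D=d+d_0$ one can assign a number $c(\cL)$ to each subspace $\cL\subset\cP_D$ so that:
\begin{enumerate}
\item[(i)] $c(\cP_D)=0$ and $\rmax(X_d)\leq\delta\,c(0)$.
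\item[(ii)] Let $(v_i,p_i)\in(\widehat F\setminus\{0\})\times\Omega$, $1\leq i\leq s$, satisfy $\sum\varphi(v_i,p_i)=0$ for all $\varphi\in\cL$. If $\cL'$ contains every $\varphi\in\cL$ singular at these $s$ points, then $c(\cL')\leq c(\cL)+s$.
\item[(iii)] If $c(\cL_i)\leq r$ for all $i$ and the $\cL_i$ converge to a subspace of $\cL'$, then $c(\cL')\leq r$.
\end{enumerate}
Moreover,
\begin{equation}\label{gen}
\rgen(X_d)=\frac{w}{f+m+1}\,h^0(dA)+O(d^{m-1}).
\end{equation}
\end{lemma}

\begin{proof}
A generic linear projection gives a finite flat map $\pi:Y\to\PP^m$ of degree $\delta$, with $\pi^*\cO(1)=\cO(A)$. Let $\Omega$ be the part of $\{z_0\neq0\}$ over which $\pi$ is \'etale. For $d_0$ large there are $g_1=z_0^{d_0},g_2,\dots,g_\delta\in H^0(d_0A)$ such that the $g_k/g_1$ form a basis of $\CC(Y)$ over $\CC(\PP^m)$. Using the trace of $\pi$, define
$$
\tau_k:V^*\otimes H^0(dA)\to\cP_D,\qquad \tau_k\varphi=\mathrm{Tr}_\pi(g_k\varphi).
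$$
These maps have no common kernel, because the trace form is non-degenerate. Put $\cL^Y=\bigcap_k\tau_k^{-1}\cL$, and let $c(\cL)$ be the cost of $\cL^Y$ divided by $\delta$. Then (i) follows from Lemma \ref{cost}(c). For (iii), pass to a subsequence along which the $\cL_i^Y$ converge. The limit lies in $(\cL')^Y$, and Lemma \ref{cost}(b) applies.

Over $\Omega$ the trace is the sum over the local sheets of $\pi$. For (ii), apply Lemma \ref{cost}(a) to the $\delta s$ points $(v_i,y)$ with $y\in\pi^{-1}(p_i)$, trivializing $\cO(dA)$ by $z_0^d$. The sum of the values of $\varphi\in\cL^Y$ at these points is $\sum_i\tau_1\varphi(v_i,p_i)=0$. If $\varphi$ is singular at all of them, then each $\tau_k\varphi$ is singular at all the $(v_i,p_i)$, so $\varphi\in(\cL')^Y$.

The same remark on singular points, together with Lemma \ref{window} for $F\times\PP^m$ in degree $D$, gives the upper bound in \eqref{gen}. The lower bound is the count of parameters.
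\end{proof}

Finally we recall the varieties in the table. Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a graded simple Lie algebra with $\g_1\neq0$. Let $E$ be the grading element; it spans the centre of $\g_0$. Fix a Cartan subalgebra $\mathfrak t\subset\g_0$ and root vectors $e_\alpha$. The adjoint group has a connected subgroup $G_0$ with Lie algebra $\g_0$, which acts irreducibly on $V=\g_1$.

\begin{defi}
The closed $G_0$-orbit $F\subset\PP(\g_1)$ is called a \emph{sub-cominuscule variety}. We put $\kappa=f+2$. We denote by $\Delta$ the set of long roots of $\g_1$, all roots being long in the simply laced case. Thus $e_\beta\in\widehat F$ for $\beta\in\Delta$.
\end{defi}

We use the following normal form (see \cite{RRS} and \cite[Section 4]{BL}). For matrices it is the usual one.

\begin{lemma}\label{normal}
Every $v\in\g_1$ with $\rk_F(v)=j\geq1$ is $G_0$-conjugate to $e_{\beta_1}+\dots+e_{\beta_j}$, for some pairwise strongly orthogonal roots $\beta_i\in\Delta$.
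\end{lemma}

Let $\beta\in\Delta$. Since $[e_\beta,\g_1]=0$, the coroot $\beta^\vee$ has non-negative eigenvalues on $\g_1$. Since $\beta$ is long, they are at most $2$, and $2$ occurs only on $e_\beta$. The positive eigenspaces add up to $[\g_0,e_\beta]=T_{e_\beta}\widehat F$, which has dimension $f+1$. Hence $\tr(\beta^\vee|\g_1)=\kappa$. By Lemma \ref{normal}, every nonzero $v\in\g_1$ therefore lies in an $\mathfrak{sl}_2$-triple $(v,h,v')$ with $h\in\g_0$, $v'\in\g_{-1}$ and
\begin{equation}\label{trace}
\tr(h|\g_1)=-\tr(h|\g_{-1})=\kappa\,\rk_F(v).
\end{equation}
The sum of the coroots of $\Delta$ is invariant under the Weyl group of $\g_0$, so it is a multiple of $E$. Taking traces on $\g_1$ gives
\begin{equation}\label{sum}
\sum_{\beta\in\Delta}\beta^\vee=\frac{\kappa|\Delta|}{w}\,E.
\end{equation}

%%%%%%%%%%%%%%%%%%%%
\section{Products with a surface}\label{surfaces}
%%%%%%%%%%%%%%%%%%%%

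We begin with the lower bound, which is explicit.

\begin{theorem}\label{lower}
Let $F$ be sub-cominuscule, and let $L$ be a very ample divisor on a smooth projective surface $Y$. Let $C\subset Y$ be a smooth ample curve and put $M=L-C-K_Y$. Assume that
$$
p=\frac{w\,(M\cdot C)}{\kappa|\Delta|}
$$
is a positive integer. Let $\Gamma\subset C$ be a set of $p|\Delta|$ points, labelled by roots $\beta_z\in\Delta$ so that each root is used $p$ times. For $z\in\Gamma$, let $\partial_z\in H^0(L)^*$ be the derivative at $z$, in a local trivialization, along a direction transverse to $C$. Then the rank of
$$
T=\sum_{z\in\Gamma}e_{\beta_z}\otimes\partial_z
$$
with respect to $F\times Y$ is at least
$$
\frac{w}{\kappa}\left(\frac{M^2}{2}-M\cdot C\right).
$$
\end{theorem}

\begin{proof}
Suppose that $T=\sum_{i=1}^ru_i\otimes\mathrm{ev}_{y_i}$ with $u_i\in\widehat F$.

\smallskip
\emph{Step 1: a linear relation.} Let $\sigma$ be an equation of $C$. Evaluate both expressions of $T$ on the sections $\sigma s$, with $s\in H^0(L-C)=H^0(K_Y+M)$. The terms with $y_i\in C$ disappear, and $\partial_z$ becomes a nonzero multiple of $\mathrm{ev}_z$. Collecting the terms supported at the same point, we get
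\begin{equation}\label{rel}
\sum_{z\in Z}v_z\otimes\mathrm{ev}_z=0\quad\text{in }\g_1\otimes H^0(K_Y+M)^*,
\qquad \sum_{z\in Z}\rk_F(v_z)\leq r+|\Gamma|.
\end{equation}
Here $Z$ is a finite set with $Z\cap C=\Gamma$, all the $v_z$ are nonzero, and $v_z$ is a multiple of $e_{\beta_z}$ for $z\in\Gamma$. Choose triples $(v_z,h_z,v'_z)$ as in \eqref{trace}, with $h_z=\beta_z^\vee$ for $z\in\Gamma$.

\smallskip
\emph{Step 2: a vector bundle.} Let $U=Y\setminus Z$ and $\mathcal N=\g_1\otimes\cO(-M)$. Consider the exact sequence of local cohomology
$$
H^1(U,\mathcal N)\longrightarrow\bigoplus_{z\in Z}H^2_z(\mathcal N)\longrightarrow H^2(Y,\mathcal N)=\g_1\otimes H^0(K_Y+M)^*.
$$
At each $z$ take local coordinates $x,y$, with $C=\{y=0\}$ if $z\in\Gamma$. For a suitable local trivialization of $\cO(M)$, the second arrow sends the class $v_z/(xy)$ to $v_z\otimes\mathrm{ev}_z$. By \eqref{rel} there is a class $\xi\in H^1(U,\mathcal N)$ that equals $v_z/(xy)$ on a punctured affine neighbourhood of each $z$.

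The abelian sheaf $\mathcal N$ acts by $\exp\circ\ad$ on
$$
\cG=\bigl(\g_1\otimes\cO(-M)\bigr)\oplus\bigl(\g_0\otimes\cO\bigr)\oplus\bigl(\g_{-1}\otimes\cO(M)\bigr).
$$
Twisting $\cG|_U$ by $\xi$ gives a vector bundle $\cE_U$ on $U$. It has a three-step filtration whose graded bundle is $\cG|_U$. Let $\cE$ be the direct image of $\cE_U$ on $Y$, filtered by the direct images of the steps.

We describe $\cE$ near a point $z\in Z$. The element $E-h_z/2$ is semisimple and commutes with the triple at $z$. Hence $\g$ is a direct sum of graded irreducible $\mathfrak{sl}_2$-modules $\Sym^j\CC^2$. Since $\g$ has only three degrees, $j\leq2$. On the punctured neighbourhood, $1/(xy)$ is, up to sign, the class of the Koszul extension
$$
0\longrightarrow\cO\stackrel{\theta}{\longrightarrow}\cO^2\stackrel{(x,y)}{\longrightarrow}\mathcal I_z\longrightarrow0,
\qquad \theta=(-y,x).
$$
So a summand $\Sym^j\CC^2$ of $\g$ gives a summand $\Sym^j(\cO^2)$ of $\cE$. In particular $\cE$ is locally free. This summand is filtered by the subsheaves $\theta^{j-k}\Sym^k(\cO^2)$, for $0\leq k\leq j$. The $k$-th graded piece is $\mathcal I_z^k\subset\cO$, and it corresponds to the eigenvalue $j-2k$ of $h_z$.

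\smallskip
\emph{Step 3: Chern classes.} By Step 2, the graded sheaf of $\cE$ is a subsheaf of $\cG$ of finite colength. At $z$, a summand with $j=1$ contributes $1$ to the colength, and a summand with $j=2$ contributes $1+3=4$. In both cases this number is also the contribution of the summand to $\tr(h_z|\g_1)-\tr(h_z|\g_{-1})$. By \eqref{trace}, the colength at $z$ is $2\kappa\rk_F(v_z)$. Since $c_1(\cG)=0$ and $\mathrm{ch}_2(\cG)=wM^2$, we get
\begin{equation}\label{chern}
c_1(\cE)=0,\qquad c_2(\cE)=2\kappa\sum_{z\in Z}\rk_F(v_z)-wM^2.
\end{equation}

\smallskip
\emph{Step 4: restriction to $C$.} The filtration on $C\setminus\Gamma$ extends to a filtration of $\cE|_C$ by subbundles. We compute its graded bundle. Let $z\in\Gamma$, and let $\epsilon_1,\epsilon_2$ be the standard basis of $\cO^2$. On $C$ we have $\theta=x\epsilon_2$, while $\epsilon_1$ maps to $x$ in the quotient. The $k$-th graded piece of $\Sym^j(\cO^2)|_C$ is generated by $\epsilon_2^{\,j-k}\epsilon_1^{\,k}$, so it is
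$$
x^{-(j-k)}x^k\,\cO_C=\cO_C\bigl((j-2k)z\bigr).
$$
In other words, the graded bundle of $\cE|_C$ is obtained from $\cG|_C$ by twisting, at each $z\in\Gamma$, the $\mu$-eigenspace of $\beta_z^\vee$ by $\cO_C(\mu z)$.

All the $\beta_z^\vee$ lie in $\mathfrak t$. So the graded bundle is the sum of $\mathfrak t\otimes\cO_C$ and of one line bundle for each root $\alpha$ of $\g$, of degree
$$
\alpha\Bigl(-(M\cdot C)\,E+\sum_{z\in\Gamma}\beta_z^\vee\Bigr).
$$
By \eqref{sum} and the choice of $p$, these degrees are zero. Thus $\cE|_C$ is an iterated extension of line bundles of degree $0$, and it is semistable.

\smallskip
\emph{Step 5: conclusion.} A saturated subsheaf of $\cE$ restricts to a subsheaf of $\cE|_C$. Hence $\cE$ is slope semistable for the ample divisor $C$. Bogomolov's inequality \cite[Theorem 3.4.1]{HL} says that a slope semistable bundle with $c_1=0$ has $c_2\geq0$. By \eqref{rel} and \eqref{chern},
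$$
r+|\Gamma|\geq\frac{wM^2}{2\kappa}.
$$
Since $|\Gamma|=w(M\cdot C)/\kappa$, the theorem follows.
\end{proof}

The matching upper bound holds in greater generality.

\begin{propos}\label{upper}
Let $F$ be any homogeneous variety and let $m\geq2$. Then
$$
\rmax(X_d)\leq\frac{w}{f+m}\,h^0(dA)+O(d^{m-1}).
$$
\end{propos}

\begin{proof}
We use Lemma \ref{transfer}, with coordinates $(x,y)\in\Aff^1\times\Aff^{m-1}$. Write $\varphi\in\cP_D$ as $\sum_jx^j\varphi_j$, where $\varphi_j$ has degree at most $D-j$ in $y$. Take generic points $q_\alpha=([v_\alpha],y_\alpha)$ of $F\times\Aff^{m-1}$, and let $\ell_\alpha$ be the line $\{[v_\alpha]\}\times\Aff^1\times\{y_\alpha\}$. Put $s_{D+1}=0$ and
$$
s_j=\left\lceil\frac{w}{f+m}\binom{D-j+m}{m-1}\right\rceil+f+m\qquad(0\leq j\leq D).
$$
Apply Lemma \ref{window} to $F\times\PP^{m-1}$, with degree $D-j+1$ on the second factor. It shows that $\varphi_j=0$ whenever $\varphi_j$ is singular at $q_1,\dots,q_{s_j}$.

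Let $\cM_j$ be the system of those $\varphi$ that have degree at most $j$ in $x$ and are singular along $\ell_\alpha$ for all $\alpha\leq s_{j+1}$. Then $\cM_D=\cP_D$ and $\cM_{-1}=0$.

Fix $j\geq0$. Choose generic $x_1,\dots,x_{j+2}\in\CC$, and nonzero numbers $\lambda_i$ such that $\sum\lambda_ig(x_i)=0$ for every polynomial $g$ of degree at most $j$. The values of any $\varphi\in\cM_j$ at the points
$$
(\lambda_iv_\alpha,x_i,y_\alpha),\qquad1\leq i\leq j+2,\quad s_{j+1}<\alpha\leq s_j,
$$
add up to zero. Suppose that $\varphi\in\cM_j$ is singular at all these points. On each of the new lines, $\varphi$ and its first derivatives are polynomials of degree at most $j$ with $j+2$ zeros. So $\varphi$ is singular along $\ell_\alpha$ for all $\alpha\leq s_j$. Then $\varphi_j$ is singular at $q_1,\dots,q_{s_j}$, hence $\varphi_j=0$ and $\varphi\in\cM_{j-1}$.

By Lemma \ref{transfer}(ii), $c(\cM_{j-1})\leq c(\cM_j)+(j+2)(s_j-s_{j+1})$. Summing over $j$ gives
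$$
c(0)\leq s_0+\sum_{j=0}^Ds_j=\frac{w}{f+m}\cdot\frac{D^m}{m!}+O(D^{m-1}),
$$
and we conclude by Lemma \ref{transfer}(i).
\end{proof}

\begin{theorem}\label{surf}
Let $F$ be sub-cominuscule and let $Y$ be a smooth projective surface. Then
$$
\rmax(X_d)=\frac{w}{\kappa}\,h^0(dA)+O(d)
\qquad\text{and}\qquad
\lim_{d\to\infty}\frac{\rmax(X_d)}{\rgen(X_d)}=\frac{\kappa+1}{\kappa}.
$$
Moreover, there are tensors of border rank $O(d)$ and rank $\rmax(X_d)-O(d)$.
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{upper}, since $f+2=\kappa$. For the lower bound, fix a smooth curve $C$ linearly equivalent to $\kappa|\Delta|A$, and take $L=dA$. For large $d$ the number $p$ of Theorem \ref{lower} is a positive integer. Also $M^2/2-M\cdot C=h^0(dA)+O(d)$. The tensor $T$ is a sum of $|\Gamma|=O(d)$ tangent vectors, so its border rank is at most $2|\Gamma|$. The limit follows from \eqref{gen}.
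\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Products with a variety of higher dimension}\label{higher}
%%%%%%%%%%%%%%%%%%%%

The relations in Proposition \ref{upper} are supported on lines, and one parameter per point is lost along the line. For $m\geq4$ we avoid this loss by using subsets of a star configuration in $\PP^3$. They are modelled on the Pfaffian ideals of Buchsbaum and Eisenbud \cite{BE}, but we only need elementary properties.

Let $N=2t+1\geq5$. Take generic linear forms $H_i$ on $\CC^4$, indexed by $i\in\mathbb Z/N$. For a triple $I$ of indices, let $p_I\in\Aff^3\subset\PP^3$ be the common point of the three corresponding planes. Call $I$ \emph{central} if it cuts the cycle $\mathbb Z/N$ into three arcs of length at most $t$. There are $(N^3-N)/24$ central triples, which is more than one quarter of all triples.

\begin{lemma}\label{star}
Let $g$ range over the polynomials of degree at most $N-4$ on $\Aff^3$.
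\begin{enumerate}
\item[(a)] There are nonzero numbers $\lambda_I$ such that $\sum_{I\ \mathrm{central}}\lambda_Ig(p_I)=0$ for all $g$.
\item[(b)] If $g$ vanishes at all the $p_I$, or is singular at all the $p_I$ with $I$ central, then $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $g$ as a form of degree $N-4$.

(a) Define $p_{ijl}\in\CC^4$ by $H(p_{ijl})=\det(H_i,H_j,H_l,H)$ for all linear forms $H$. Put
$$
\omega_{ijl}=\frac{g(p_{ijl})}{\prod_{k\neq i,j,l}H_k(p_{ijl})}.
$$
This expression has degree $-1$ in $p_{ijl}$, so it is alternating in $i,j,l$. Lagrange's formula on the line $H_i=H_j=0$ gives $\sum_l\omega_{ijl}=0$. Let $b_{ij}$ be the representative of $j-i$ in $[-t,t]$. Then
$$
\sum_{i<j<l}(b_{ij}+b_{jl}+b_{li})\,\omega_{ijl}=\sum_{i<j}b_{ij}\sum_l\omega_{ijl}=0.
$$
The coefficient $b_{ij}+b_{jl}+b_{li}$ is $\pm N$ for central triples and $0$ for the others.

(b) It is enough to show that $g$ vanishes on all the lines $H_i=H_j=0$. Indeed, each plane contains $N-1$ of these lines, so $g$ then vanishes on all $N$ planes. In the first case the claim is clear, since each line contains $N-2$ of the points.

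In the second case, write $j=i+a$ with $1\leq a\leq t$, and use descending induction on $a$. The line contains $a$ central points, given by $l=i+t+1,\dots,i+t+a$. It meets lines already treated at $2(t-a)$ other points, given by $l=i+u$ and $l=j-u$ with $a<u\leq t$. So $g$ has at least $2a+2(t-a)=N-1$ zeros on the line, counted with multiplicity, and vanishes on it.
\end{proof}

\begin{theorem}\label{high}
Let $F$ be any homogeneous variety and let $m\geq4$. Then
$$
\rmax(X_d)=\frac{w}{f+m+1}\,h^0(dA)+o(d^m)
\qquad\text{and}\qquad
\lim_{d\to\infty}\frac{\rmax(X_d)}{\rgen(X_d)}=1.
$$
\end{theorem}

\begin{proof}
By \eqref{gen} we only need the upper bound. Put $k=m-3$, and use Lemma \ref{transfer} with coordinates $(x,y)\in\Aff^3\times\Aff^k$. Let $\cL_e\subset\cP_D$ consist of the $\varphi$ whose terms all have degree at least $e$ in $y$. Such a $\varphi$ has degree at most $D-e$ in $x$. We have $\cL_0=\cP_D$, and $\cL_e=0$ for $e>D$.

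Fix $0<\eta<1/4$, let $D$ be large, and put
$$
K=\lfloor\sqrt D\rfloor,\qquad \gamma=1+\bigl(\tfrac14-\eta\bigr)(f+k).
$$
For $0\leq e\leq D$, let $N$ be the odd number in $\{D-e+4,\,D-e+5\}$, and put
$$
R=\left\lceil\frac1\gamma\left(wK\binom{e+K+k-1}{k-1}+(f+k+1)^2\right)\right\rceil.
$$
We claim that
\begin{equation}\label{step}
c(\cL_{e+K})\leq c(\cL_e)+RN^3/24.
\end{equation}

Let $Z_1,\dots,Z_R$ be the images of the set of central triples under $R$ independent uniform permutations of the $N$ planes. By Hoeffding's inequality, a given triple lies in fewer than $(\frac14-\eta)R$ of them with probability at most $\exp(-2\eta^2R)$. Since $R\geq K/\gamma$ and there are $O(D^3)$ triples, we can fix a choice for which this happens to no triple. Lemma \ref{star} holds for each $Z_\alpha$ in place of the central triples.

Take generic points $q_\alpha=([v_\alpha],y_\alpha)\in F\times\Aff^k$, for $1\leq\alpha\leq R$. Let $\mathcal Q\subset V^*\otimes\CC[y]$ be spanned by the terms of degrees $e,\dots,e+K-1$. For every triple $I$ the following holds:
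\begin{itemize}
\item[$(*)$] if $\psi\in\mathcal Q$ vanishes at all the $q_\alpha$ and is singular at those with $I\in Z_\alpha$, then $\psi=0$.
\end{itemize}
To see this, write $y=y_1\cdot(1,u)$. Then $\psi/y_1^e$ is a linear form for $F\times\PP^1\times\PP^{k-1}$, embedded with degrees $K-1$ and $e+K$ on the last two factors. The conditions in $(*)$ have total length at least $\gamma R$, so Lemma \ref{window} applies.

For small $\varepsilon\neq0$ consider the points $([v_\alpha],p_I,\varepsilon y_\alpha)$ with $I\in Z_\alpha$. They lie over $\Omega$, because the planes and the $y_\alpha$ are generic. With the weights of Lemma \ref{star}(a), the values of any $\varphi\in\cL_e$ at these points add up to zero. Let $\cL(\varepsilon)\subset\cL_e$ be the system of forms singular at all of them. By Lemma \ref{transfer}(ii),
$$
c(\cL(\varepsilon))\leq c(\cL_e)+RN^3/24.
$$
Choose a sequence $\varepsilon\to0$ along which $\cL(\varepsilon)$ converges. By Lemma \ref{transfer}(iii), inequality \eqref{step} will follow if the limit lies in $\cL_{e+K}$.

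So let $\varphi_\varepsilon\in\cL(\varepsilon)$ converge to $\varphi$. By Lemma \ref{star}(b), the polynomial $x\mapsto\varphi_\varepsilon(v_\alpha,x,\varepsilon y_\alpha)$ is zero for each $\alpha$. Hence, for every triple $I$, the function $\psi_\varepsilon(v,y)=\varphi_\varepsilon(v,p_I,\varepsilon y)$ satisfies the linear conditions in $(*)$. Write $\psi_\varepsilon=\psi'_\varepsilon+\psi''_\varepsilon$, where $\psi'_\varepsilon\in\mathcal Q$ and $\psi''_\varepsilon$ collects the terms of degree at least $e+K$. Then $\psi''_\varepsilon=O(\varepsilon^{e+K})$. The conditions do not depend on $\varepsilon$ and are injective on $\mathcal Q$, so also $\psi'_\varepsilon=O(\varepsilon^{e+K})$.

It follows that, for $j<e+K$, the part of $\varphi_\varepsilon(v,p_I,y)$ of degree $j$ in $y$ is $O(\varepsilon^{e+K-j})$. Thus the part of $\varphi$ of degree $j$ in $y$ vanishes at $x=p_I$ for all $I$. It is zero by Lemma \ref{star}(b). This proves \eqref{step}.

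Now sum \eqref{step} over $e=0,K,2K,\dots$ up to $D$. The bounded terms in $R$ contribute $O(D^{7/2})=o(D^m)$. The remaining terms form a Riemann sum:
$$
c(0)\leq\frac w\gamma\int_0^D\frac{(D-e)^3}{24}\cdot\frac{e^{k-1}}{(k-1)!}\,de+o(D^m)
=\frac{w}{4\gamma}\cdot\frac{D^m}{m!}+o(D^m).
$$
As $\eta\to0$ we have $4\gamma\to f+m+1$, and Lemma \ref{transfer}(i) ends the proof.
\end{proof}

Taking $F=\PP^n$, so that $\g=\mathfrak{sl}_{n+2}$, and $Y=\PP^m$ in Theorems \ref{surf} and \ref{high}, we obtain the following.

\begin{corol}\label{final}
Fix $n$ and $m$, and let $d\to\infty$. The least $r$ such that any $n+1$ forms of degree $d$ in $m+1$ variables are linear combinations of the same $r$ powers of linear forms is
$$
\rmax\bigl(X^{(n,m)}_{(1,d)}\bigr)=
\begin{cases}
\dfrac{n+1}{n+2}\dbinom{d+2}{2}+O(d)&\text{for } m=2,\\[4mm]
\dfrac{n+1}{n+m+1}\dbinom{d+m}{m}+o(d^m)&\text{for } m\geq4.
\end{cases}
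$$
\end{corol}

\begin{rem}
The gap is visible in low degree. Take $Y=\PP^2$ and a line $C$ in Theorem \ref{lower}. If $n+2$ divides $d+2$, we get $n+1$ ternary forms that need at least
$$
\frac{(n+1)\,d(d+2)}{2(n+2)}
$$
powers. For instance, some pencil of plane curves of degree $10$ needs at least $40$ powers. By \cite{BCC}, $34$ powers suffice for a generic pencil.
\end{rem}

\begin{rem}\label{three}
Let $m=3$. If $F$ is a point, one application of Lemmas \ref{transfer} and \ref{star} gives $\rmax(X_d)=h^0(dA)/4+O(d^2)$, in agreement with \eqref{gen}. If $f>0$, then \eqref{gen} and Proposition \ref{upper} only place the limit points of $\rmax(X_d)/\rgen(X_d)$ between $1$ and $(f+4)/(f+3)$. We do not know the limit in this case, even for $F=\PP^1$.
\end{rem}

\end{document}
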